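\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{AlexConj}{Alexander's Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title[Alexander's conjecture for $\lambda$-convex polygons]{Alexander's conjecture for $\lambda$-convex polygons: inscribed and convex configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

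\begin{document}

\begin{abstract}
Alexander conjectured in 1985 that moving the centers of finitely many congruent disks closer together cannot shorten the boundary of their intersection. We prove this, for any number of disks and arbitrary contractions, in two situations. In the first, the vertices of the convex hull of the original centers lie on their smallest enclosing circle, and the other centers are placed anywhere inside the hull. In the second, the original centers are in convex position. Both results follow from a bending theorem, which turns the perimeter of a $\lambda$-convex polygon into a spherical area without increasing any distance between its centers. The conjecture in full generality is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $P=(p_1,\dots,p_N)$ and $Q=(q_1,\dots,q_N)$ be configurations of points in $\R^2$. We call $Q$ a \emph{contraction} of $P$ if $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. The Kneser--Poulsen conjecture, proved in the plane by Bezdek and Connelly \cite{BC}, says in particular that contracting the centers of finitely many disks does not decrease the area of their intersection. For congruent disks, the derivative of this area with respect to the radius is the perimeter. This leads to a finer question:

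\smallskip
{\it Does the perimeter of an intersection of congruent disks also grow, or stay the same, under every contraction of the centers?}
\smallskip

Alexander \cite{Al} conjectured that it does. In the limit of large radii, the statement becomes the theorem of Sudakov \cite{Su}, Alexander \cite{Al}, and Capoyleas and Pach \cite{CP} that a contraction does not increase the perimeter of the convex hull. Bezdek, Connelly, and Csik\'os \cite{BCC} proved the conjecture for continuous contractions and for $N\le4$, and showed that it fails for incongruent disks. Recently, Bezdek \cite{Be} obtained it for uniform contractions, where every distance in $Q$ is at most every distance in $P$. The corresponding volume inequalities have advanced further; see \cite{Go,CH} for planes of constant curvature and \cite{WP,ABPR} for higher dimensions.

An intersection of finitely many disks of radius $1/\lambda$ with non-empty interior is a \emph{$\lambda$-convex polygon}. Drach and Tatarko \cite{DT1,DT2} compare such a polygon with a lens by following the perimeters of their inner parallel bodies. Their basic case is a polygon whose sides all touch the inscribed disk, which they study by radial projection from the incenter. Shrinking the common radius of the disks produces exactly the inner parallel bodies. Thus Alexander's conjecture asks for the same comparison of perimeter profiles as in \cite{DT2}, with the lens replaced by another polygon.

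In this paper, we project radially from a point above the plane, use one such point for each collapse of a side of the inner parallel bodies, and glue the resulting spherical pieces. This proves Alexander's conjecture for two classes of initial configurations:
\begin{itemize}
\item those whose convex hull is inscribed in the smallest enclosing circle, with arbitrarily many centers in the interior;
\item those with no center in the interior of the convex hull.
\end{itemize}
We do not settle the general case.

\subsection{Main results}
Write $B(x,\rho)$ for the closed disk with center $x$ and radius $\rho$. For $\lambda>0$, put
\[
K(P):=\bigcap_{i=1}^N B(p_i,1/\lambda).
\]
We denote area by $|K|$, perimeter by $|\partial K|$, and inradius by $r(K)$. The perimeter of a point or of the empty set is $0$.

\begin{AlexConj}
If $Q$ is a contraction of $P$, then for every $\lambda>0$,
\begin{equation}\label{Eq:Alex}
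|\partial K(P)|\le|\partial K(Q)|.
\end{equation}
\end{AlexConj}

A disk that carries no side of $K(P)$ may well carry a side of $K(Q)$. Our first result allows any number of such disks.

\begin{MainTheorem}[Inscribed configurations]\label{Thm:A}
Suppose that every vertex of $\conv P$ lies on the smallest circle enclosing $P$. Then \eqref{Eq:Alex} holds for every contraction $Q$ of $P$ and every $\lambda>0$.
\end{MainTheorem}

For example, $P$ may be any finite set whose convex hull is a non-obtuse triangle, a rectangle, or a regular polygon. Under the hypothesis of Theorem~\ref{Thm:A}, all sides of $K(P)$ touch its inscribed disk. Nothing is assumed about the shape of $K(Q)$.

We say that $P$ is in \emph{convex position} if no $p_i$ lies in the interior of $\conv P$.

\begin{MainTheorem}[Convex position]\label{Thm:B}
If $P$ is in convex position, then \eqref{Eq:Alex} holds for every contraction $Q$ of $P$ and every $\lambda>0$.
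\end{MainTheorem}

\begin{remark}
The arc-distance used below goes back to \cite{BCC}, as do its triangle and quadrilateral inequalities (see also \cite[Section 2]{BLNP}). If every disk carries a side of $K(P)$, then Theorem~\ref{Thm:B} can be deduced from that quadrilateral inequality by uncrossing a closed tour. We claim no novelty for this special case. Our proof does not use the quadrilateral inequality.
\end{remark}

Theorem~\ref{Thm:B} also applies to arbitrary configurations, provided that the contraction is of a suitable kind. A \emph{fold} is a map that fixes one side of a line and reflects the other side onto it.

\begin{corollary}\label{Cor:Maps}
Let $P$ be any configuration, and let $f\colon\conv P\to\R^2$ be $1$-Lipschitz. If $f$ is injective, or is a composition of finitely many folds, then \eqref{Eq:Alex} holds for $Q=f(P)$.
\end{corollary}

The hypotheses of Theorems~\ref{Thm:A} and~\ref{Thm:B} do not involve $\lambda$. We can therefore compare the whole perimeter profiles and integrate, as in \cite{DT2}. This gives a quantitative form of the Bezdek--Connelly inequality.

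\begin{corollary}\label{Cor:Area}
Let $P$ satisfy the hypothesis of Theorem~\ref{Thm:A} or~\ref{Thm:B}, and let $K(P)$ have non-empty interior. Then for every contraction $Q$ of $P$,
\[
|K(Q)|-|K(P)|\ge\left(1-\frac{r(K(P))}{r(K(Q))}\right)^2|K(Q)|.
\]
\end{corollary}

To state the last main result, let $\Sph\subset\R^3$ be the unit sphere. For a finite set $Y\subset\Sph$, put
\[
Y^\circ:=\{u\in\Sph:\ \langle u,y\rangle\ge0\text{ for all }y\in Y\},
\]
and let $|Y^\circ|$ be its spherical area.

\begin{MainTheorem}[Bending theorem]\label{Thm:C}
Let $K$ be a $1$-convex polygon whose sides have centers $q_1,\dots,q_m$. Then there is a set $Y=\{y_1,\dots,y_m\}$ in an open hemisphere of $\Sph$ such that
\[
|y_i-y_j|\le|q_i-q_j|\quad\text{for all } i,j,\qquad\text{and}\qquad |Y^\circ|=|\partial K|.
\]
\end{MainTheorem}

Here $|y_i-y_j|$ is the Euclidean distance in $\R^3$. The points $y_i$ are obtained by bending the flat polygon $\conv\{q_1,\dots,q_m\}$ along some of its diagonals.

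We first deduce Theorem~\ref{Thm:A} (Section~\ref{Sec:A}) and Theorem~\ref{Thm:B} with the corollaries (Section~\ref{Sec:B}) from Theorem~\ref{Thm:C}. The latter is proved in Section~\ref{Sec:C}. Subsections~\ref{SSec:Beyond} and~\ref{SSec:Remain} contain two further cases of the conjecture, and the second also describes what remains open.

\section{Proof of Theorem~\ref{Thm:A} assuming Theorem~\ref{Thm:C}}\label{Sec:A}

By scaling, we take $\lambda=1$ from now on. If $K(P)$ has empty interior, then it is empty or a point, and \eqref{Eq:Alex} is trivial. So we assume that $K(P)$ has non-empty interior, that is, the circumradius of $P$ is less than $1$. By Kirszbraun's theorem \cite{Ki}, a contraction does not increase the circumradius. Hence $K(Q)$ has non-empty interior as well.

\subsection{Sides, inner parallel bodies, and spherical hulls}
The inner parallel body of $K=K(P)$ at distance $t\in[0,r(K)]$ is
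\begin{equation}\label{Eq:Inner}
K_t=\{x:\ B(x,t)\subset K\}=\bigcap_{i=1}^N B(p_i,1-t).
\end{equation}
In particular, $r(K)=1-R$, where $R$ is the circumradius of $P$.

A unit circle meets any other unit disk in an arc shorter than a half-circle. Hence each circle $\partial B(p_i,1)$ meets $K$ in a connected set. If this set has positive length, we call it a \emph{side} and call the center $p_i$ \emph{essential}. Coinciding centers are counted once. A relative interior point of a side lies in the interior of all the other disks.

For $|a-b|<2$, define the \emph{arc-distance}
\[
\gamma(a,b):=2\arcsin\frac{|a-b|}{2}.
\]
If $a,b\in\Sph$, this is their spherical distance. We write $\gamma(d)=2\arcsin(d/2)$ when only the distance $d$ matters.

\begin{lemma}\label{Lem:Sides}
Let $a_1,\dots,a_m$ be the essential centers of $P$, listed in the cyclic order of the sides, and put $a_{m+1}=a_1$. Then these points are vertices of $\conv P$, they appear on its boundary in the same cyclic order, and
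\begin{equation}\label{Eq:Per}
|\partial K(P)|=2\pi-\sum_{k=1}^m\gamma(a_k,a_{k+1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_k+n$, $|n|=1$, be a point of the side centered at $a_k$. For each $p\in P$, the inequality $|a_k+n-p|\le1$ reads
\begin{equation}\label{Eq:Support}
\langle p-a_k,n\rangle\ge\tfrac12|p-a_k|^2.
\end{equation}
Thus $a_k$ is the unique point of $\conv P$ minimizing $\langle\cdot,n\rangle$. The normal $n$ turns monotonically along $\partial K(P)$, which gives the first two assertions. The turning along a side equals its length. At the common vertex $v$ of consecutive sides, the normal turns from $v-a_k$ to $v-a_{k+1}$, that is, through the angle $\gamma(a_k,a_{k+1})$. The total turning is $2\pi$.
\end{proof}

For a finite set $Y$ in an open hemisphere, let $\ell(Y)$ be the perimeter of its spherical convex hull. If the hull is an arc, its length is counted twice. The Gauss--Bonnet formula for the polar polygon gives
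\begin{equation}\label{Eq:Polar}
|Y^\circ|=2\pi-\ell(Y).
\end{equation}

We will use the following known comparison.

\begin{theorem}[\cite{Sl,BC2}]\label{Thm:Slepian}
Let $Y=\{y_1,\dots,y_m\}$ and $Z=\{z_1,\dots,z_m\}$ be subsets of $\Sph$ with $|y_i-y_j|\le|z_i-z_j|$ for all $i,j$. Then $|Y^\circ|\ge|Z^\circ|$.
\end{theorem}

Indeed, $|Y^\circ|/(4\pi)$ is the probability that $\langle g,y_i\rangle\ge0$ for all $i$, where $g$ is a standard Gaussian vector in $\R^3$. So this is Slepian's inequality \cite{Sl}. A geometric proof is given in \cite{BC2}.

\subsection{Proof of Theorem~\ref{Thm:A}}
We start with an estimate valid for all configurations. For an interior point $o$ of $K(P)$, lift the centers to the upper hemisphere:
\[
\hat p:=\left(p-o,\sqrt{1-|p-o|^2}\right),\qquad \hat P_o:=\{\hat p_1,\dots,\hat p_N\}\subset\Sph.
\]

\begin{proposition}\label{Prop:Lift}
For every contraction $Q$ of $P$ and every interior point $o$ of $K(P)$,
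\[
|\partial K(Q)|\ge 2\pi-\ell(\hat P_o).
\]
\end{proposition}

\begin{proof}
Choose a set of indices $I$ such that the points $q_i$, $i\in I$, list the essential centers of $Q$ without repetition. Let $Y=\{y_i: i\in I\}$ be given by Theorem~\ref{Thm:C}. For $i,j\in I$,
\[
|y_i-y_j|\le|q_i-q_j|\le|p_i-p_j|\le|\hat p_i-\hat p_j|.
\]
Theorem~\ref{Thm:Slepian} and \eqref{Eq:Polar} now give
\[
|\partial K(Q)|=|Y^\circ|\ge\big|\{\hat p_i:i\in I\}^\circ\big|\ge|\hat P_o^\circ|=2\pi-\ell(\hat P_o).\qedhere
\]
\end{proof}

Now let $P$ satisfy the hypothesis of Theorem~\ref{Thm:A}. The case where all centers coincide is trivial. Otherwise, let $B(o,R)$, $0<R<1$, be the smallest disk containing $P$, and take $o$ as the origin. Recall that $o\in\conv P$. Let $a_1,\dots,a_m$ be the vertices of $\conv P$ in cyclic order, so that $|a_k|=R$.

The point $-(1-R)a_k/R$ is at distance $1$ from $a_k$ and at distance less than $1$ from every other point of $B(o,R)$. Hence each $a_k$ is essential, and its side touches the inscribed disk $B(o,1-R)$. By Lemma~\ref{Lem:Sides},
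\begin{equation}\label{Eq:Tang}
|\partial K(P)|=2\pi-\sum_{k=1}^m\gamma(a_k,a_{k+1}).
\end{equation}

Put $h=\sqrt{1-R^2}$. Then $\hat a_k=(a_k,h)$, and the spherical convex hull $A$ of these points is the radial projection of the flat polygon $\conv P\times\{h\}$. The sides of $A$ have lengths $\gamma(a_k,a_{k+1})$.

For any $p\in P$ we can write
\[
\hat p=s\,(p/s,\,h),\qquad s=\frac{\sqrt{1-|p|^2}}{h}\ge1.
\]
Since $o\in\conv P$, we have $p/s\in\conv P$, and so $\hat p\in A$. Thus $A$ is the spherical convex hull of all of $\hat P_o$. By \eqref{Eq:Tang},
\[
2\pi-\ell(\hat P_o)=|\partial K(P)|,
\]
and Proposition~\ref{Prop:Lift} finishes the proof. \qed

\subsection{On weakening the hypothesis}\label{SSec:Beyond}
For a fixed radius, the same proof admits some centers outside the inscribed polygon. Keep the notation $o$, $R$, $h$, and let $P_0$ consist of the centers on the circle $\partial B(o,R)$. Then $o\in\conv P_0$. Suppose that
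\[
\frac{h\,p}{\sqrt{1-|p|^2}}\in\conv P_0\qquad\text{for every }p\in P.
\]
Then $\hat P_o$ lies in the spherical convex hull of the lifts of $P_0$. Proposition~\ref{Prop:Lift} and \eqref{Eq:Tang} for $P_0$ yield
\[
|\partial K(Q)|\ge|\partial K(P_0)|\ge|\partial K(P)|.
\]

\section{Proof of Theorem~\ref{Thm:B} assuming Theorem~\ref{Thm:C}}\label{Sec:B}

\subsection{Convex chains}
Let $0<|a-b|<2$. A \emph{cap} over $[a,b]$ is the region between this chord and a minor circular arc of radius $\rho\ge1$ joining $a$ to $b$. The caps on one side of the chord are nested, and the largest is the \emph{unit cap}, with $\rho=1$. Recall that a unit disk containing $a$ and $b$ contains all caps over $[a,b]$ (see \cite{BLNP}).

\begin{lemma}\label{Lem:Chain}
Let $a=x_0,x_1,\dots,x_k=b$ be the consecutive points of a convex polygonal arc contained in a unit cap over $[a,b]$. Then
\[
\sum_{i=0}^{k-1}\gamma(x_i,x_{i+1})\le\gamma(a,b).
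\]
\end{lemma}

\begin{proof}
We use induction on $k$. If all the points lie on the chord, as they do for $k=1$, the claim follows from the superadditivity of $\arcsin$.

Otherwise, take the smallest cap over $[a,b]$ containing the points. Its arc has radius $\rho\ge1$ and passes through some $x_j$ with $0<j<k$. By convexity, $x_0,\dots,x_j$ lie in the closed half-plane bounded by the line $ax_j$ that does not contain $b$. Hence they lie in a cap of radius $\rho$ over $[a,x_j]$, and so in a unit cap. The same holds for $x_j,\dots,x_k$ and $[x_j,b]$. By induction, it suffices to prove
\begin{equation}\label{Eq:Three}
\gamma(a,x_j)+\gamma(x_j,b)\le\gamma(a,b).
\end{equation}

Let $2\alpha$ and $2\beta$ be the central angles of the arcs $ax_j$ and $x_jb$, and put $g(s)=\arcsin(\rho\sin s)$. The three terms of \eqref{Eq:Three} are $2g(\alpha)$, $2g(\beta)$, and $2g(\alpha+\beta)$. On $[0,\alpha+\beta]$ we have $g'>0$ and
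\[
g'(s)^2=1+\frac{\rho^2-1}{1-\rho^2\sin^2s}.
\]
Thus $g$ is convex with $g(0)=0$, which gives \eqref{Eq:Three}.
\end{proof}

\begin{lemma}\label{Lem:Tour}
Let $P$ consist of $N\ge2$ distinct points in convex position, numbered in their order along $\partial\conv P$, or along the segment $\conv P$ if they are collinear. Put $p_{N+1}=p_1$. Then
\[
\sum_{i=1}^N\gamma(p_i,p_{i+1})\le2\pi-|\partial K(P)|.
\]
\end{lemma}

\begin{proof}
In the collinear case, the right-hand side equals $2\gamma(p_1,p_N)$, and Lemma~\ref{Lem:Chain} applies.

In general, let $v$ be a vertex of $K(P)$, and let $a,b$ be the centers of the two sides meeting at $v$. By \eqref{Eq:Support}, the tangent lines to the circle $\partial B(v,1)$ at $a$ and $b$ support $\conv P$. Consider the arc of $\partial\conv P$ from $a$ to $b$ along which the outer normal turns from $a-v$ to $b-v$. It lies in the triangle bounded by $[a,b]$ and these two tangent lines, hence on the side of the line $ab$ opposite to $v$. It also lies in $B(v,1)$, because $v\in K(P)$. Therefore it is contained in a unit cap over $[a,b]$.

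By Lemma~\ref{Lem:Sides}, these arcs together traverse $\partial\conv P$ once. Apply Lemma~\ref{Lem:Chain} to each of them, add the inequalities, and use \eqref{Eq:Per}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:B}}
Choose $I$ and $Y$ as in the proof of Proposition~\ref{Prop:Lift}. If $|I|=1$, then $K(Q)$ is a unit disk and \eqref{Eq:Alex} is clear. Otherwise, $P_I=(p_i)_{i\in I}$ consists of at least two distinct points in convex position, and $K(P)\subset K(P_I)$.

Join the points $y_i$ by minimizing geodesics in the cyclic order of the points $p_i$ given in Lemma~\ref{Lem:Tour}. We obtain a closed curve $\Gamma\subset\Sph$, possibly with self-intersections. Since $|y_i-y_j|\le|p_i-p_j|$, its length satisfies
\[
|\Gamma|\le2\pi-|\partial K(P_I)|\le2\pi-|\partial K(P)|.
\]
Almost every great circle meeting the spherical convex hull of $Y$ separates two points of $Y$, and so meets $\Gamma$ at least twice. Crofton's formula gives $\ell(Y)\le|\Gamma|$. By Theorem~\ref{Thm:C} and \eqref{Eq:Polar},
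\[
|\partial K(Q)|=2\pi-\ell(Y)\ge2\pi-|\Gamma|\ge|\partial K(P)|.
\]
This proves the theorem. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{Cor:Maps}]
By Theorem~\ref{Thm:B}, we may assume that $X=\conv P$ has non-empty interior. If $f$ is injective or is a single fold, then
\begin{equation}\label{Eq:Max}
f(X)\subset\conv f(\partial X).
\end{equation}
Indeed, an injective $f$ is open on the interior of $X$ by invariance of domain. Hence every non-zero linear functional attains its maximum over $f(X)$ on $f(\partial X)$. A fold is affine on at most two convex polygons that cover $X$ and have all their vertices on $\partial X$.

By \eqref{Eq:Max}, there is a finite set $P'\subset\partial X$, containing the vertices of $X$, such that $Q\subset\conv f(P')$. An intersection of unit disks depends only on the convex hull of the centers. Thus $K(P')=K(P)$ and $K(f(P'))\subset K(Q)$. Theorem~\ref{Thm:B} applied to $P'$ gives \eqref{Eq:Alex}. For a composition of folds, apply this to one fold at a time.
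\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Area}]
Put $r=r(K(P))$ and $r'=r(K(Q))\ge r$. By \eqref{Eq:Inner} and Theorem~\ref{Thm:A} or~\ref{Thm:B},
\[
|\partial K(P)_t|\le|\partial K(Q)_t|\qquad\text{for }0\le t<r.
\]
The area of a convex body is the integral of the perimeters of its inner parallel bodies. Hence
\[
|K(Q)|-|K(P)|\ge\int_r^{r'}|\partial K(Q)_t|\,dt=|K(Q)_r|.
\]
Finally, $K(Q)_r$ contains the image of $K(Q)$ under the homothety with ratio $1-r/r'$ centered at its incenter. This last step is the one used in \cite[Sections 2 and 3]{DT2}.
\end{proof}

\subsection{On the remaining cases}\label{SSec:Remain}
Lemma~\ref{Lem:Tour} gives one more case, with no assumption on the shape of $\conv P$.

\begin{proposition}\label{Prop:Short}
Let $Q$ be a contraction of $P$, and let $I$ index its essential centers, $|I|\ge2$. Let $d$ be the largest distance between the centers of two consecutive sides of $K(Q)$. If $|p_i-p_j|\ge d$ for all distinct $i,j\in I$, then \eqref{Eq:Alex} holds.
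\end{proposition}

\begin{proof}
Write $\per$ for the perimeter of the convex hull, counting a segment twice. We have $\per Q_I\le\per P_I$ by \cite{Su,Al,CP}, and the function $\gamma(s)/s$ is increasing. Therefore
\[
2\pi-|\partial K(Q)|\le\frac{\gamma(d)}{d}\per Q_I\le\frac{\gamma(d)}{d}\per P_I\le2\pi-|\partial K(P_I)|.
\]
The first inequality uses \eqref{Eq:Per}, and the last uses Lemma~\ref{Lem:Tour} for the vertices of $\conv P_I$. It remains to recall that $K(P)\subset K(P_I)$.
\end{proof}

This contains the planar result of \cite{Be} on uniform contractions. It also applies whenever the essential centers of $Q$ form a regular polygon.

If a counterexample to Alexander's conjecture exists, it remains one after we discard the indices outside $I$. By \cite{BCC} and our results, at least five disks must then be left, some center of $P$ must lie in the interior of $\conv P$, and some vertex of $\conv P$ must lie strictly inside the smallest enclosing circle. We do not know how to treat such configurations in general.

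\section{Proof of Theorem~\ref{Thm:C}}\label{Sec:C}

Number the centers $q_1,\dots,q_m$ in the cyclic order of the sides. By \eqref{Eq:Per} and \eqref{Eq:Polar}, it is enough to find points $y_i$ in an open hemisphere with $|y_i-y_j|\le|q_i-q_j|$ and
\begin{equation}\label{Eq:Goal}
\ell(Y)=\sum_{i=1}^m\gamma(q_i,q_{i+1}).
\end{equation}
For $m\le2$, any isometric copy of the centers on $\Sph$ will do. So let $m\ge3$. By Lemma~\ref{Lem:Sides}, the centers are the consecutive vertices of a convex polygon $\Pi$. We identify $\R^2$ with the plane $\{x_3=0\}\subset\R^3$.

\subsection{The subdivision into cells}
We use the farthest-point Delaunay subdivision of $\Pi$. It is obtained by projecting the upper faces of the convex hull of the points $(q_i,|q_i|^2)$ to the plane (see \cite{ES}). It cuts $\Pi$ along non-crossing diagonals into convex polygons, called \emph{cells}. For each cell $C$ there is a disk $B(o_C,\rho_C)$ that contains all the $q_i$ and has the vertices of $C$ on its boundary. Different cells have different centers $o_C$. Since the cuts are non-crossing diagonals, the adjacency graph of the cells is a tree.

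\begin{lemma}\label{Lem:Radius}
For every cell $C$, we have $\rho_C<1$.
\end{lemma}

\begin{proof}
Suppose that $\rho_C\ge1$, and take three vertices of $C$. They lie in an open unit disk, since $K$ has non-empty interior. Hence they form an obtuse triangle $abc$, with the obtuse angle at $b$, say. Then $b$ lies in a cap over $[a,c]$.

Let $x$ be a relative interior point of the side of $K$ centered at $b$. Then $|x-a|<1$ and $|x-c|<1$. For all $x'$ near $x$, the disk $B(x',1)$ contains $a$ and $c$, and therefore contains $b$. This forces $|x-b|<1$, a contradiction.
\end{proof}

By \eqref{Eq:Inner}, the cells record the evolution of the inner parallel bodies. At time $t=1-\rho_C$, the circles centered at the vertices of $C$ all pass through the boundary point $o_C$ of $K_t$. These are the times at which sides collapse.

Put
\[
v_C:=\left(o_C,\sqrt{1-\rho_C^2}\right)\in\R^3.
\]
This point lies strictly above the plane. It is at distance $1$ from the vertices of $C$ and at distance at most $1$ from all the $q_i$. Let $\widetilde C\subset\Sph$ be the radial projection of $C-v_C$. It is a convex spherical polygon in an open hemisphere. Its vertices $q_i-v_C$ form an isometric copy of the vertices of $C$, and the side corresponding to $[q_i,q_j]$ has length $\gamma(q_i,q_j)$. Denote by $\vartheta_i(C)$ the angle of $\widetilde C$ at $q_i-v_C$.

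\subsection{Proof of Theorem~\ref{Thm:C} for a single cell}
If $\Pi$ is the only cell, take $y_i=q_i-v_\Pi$. All distances are preserved, and \eqref{Eq:Goal} holds. This covers the case where every side of $K$ touches the inscribed disk, because the centers then lie on one circle.

\subsection{Proof of Theorem~\ref{Thm:C} for several cells}
We will glue the polygons $\widetilde C$ together. The main point is that the result is convex.

\begin{lemma}\label{Lem:Angles}
For every $i$, we have $\displaystyle\sum_{C\ni q_i}\vartheta_i(C)<\pi$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\R^3$ be the unit sphere centered at $q_i$. For $j\ne i$, put
\[
D_j:=\{x\in\Sigma:\ |x-q_j|\le1\}=\left\{x\in\Sigma:\ \langle x-q_i,q_j-q_i\rangle\ge\tfrac12|q_j-q_i|^2\right\},
\]
and consider
\[
G:=\{x\in\Sigma:\ x_3\ge0\}\cap\bigcap_{j\ne i}D_j.
\]
Each $D_j$ is a spherical disk smaller than a hemisphere, so $G$ is spherically convex. It has non-empty interior, as one sees just above a relative interior point of the side of $K$ centered at $q_i$. By the Gauss--Bonnet theorem, the exterior angles of $G$ sum to at most $2\pi-|G|<2\pi$. We now exhibit some of these angles.

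At a point $x\in\partial D_j$, the inner normal of $D_j$ points along the projection of $q_j-q_i$ onto the tangent plane $(x-q_i)^\perp$.

First, let $x$ be one of the two endpoints of the side of $K$ centered at $q_i$. Then $x\in G$ lies on the equator $\{x_3=0\}$ and on $\partial D_j$, where $q_j$ is the center of the adjacent side. The inner normal of $D_j$ at $x$ is horizontal, while that of the upper hemisphere is vertical. So the exterior angle of $G$ at $x$ is at least $\pi/2$.

Next, let $C$ be a cell containing $q_i$, and let $q_j,q_k$ be the neighbors of $q_i$ in $C$. Then $v_C\in G\cap\partial D_j\cap\partial D_k$. The angle $\vartheta_i(C)$ is the angle between the projections of $q_j-v_C$ and $q_k-v_C$ onto $(v_C-q_i)^\perp$. These coincide with the projections of $q_j-q_i$ and $q_k-q_i$, which point along the inner normals of $D_j$ and $D_k$ at $v_C$. So the exterior angle of $G$ at $v_C$ is at least $\vartheta_i(C)$.

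The points $v_C$ are pairwise distinct and lie above the equator. Hence
\[
\frac\pi2+\frac\pi2+\sum_{C\ni q_i}\vartheta_i(C)<2\pi.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:Glue}
Let $A,A'\subset\Sph$ be convex polygons, each contained in an open hemisphere. Suppose that they have a common side with endpoints $a,b$ and lie on opposite sides of its great circle. If their angles at $a$ sum to less than $\pi$, and likewise at $b$, then $A\cup A'$ is a convex polygon contained in an open hemisphere.
\end{lemma}

\begin{proof}
The tangent wedges of $A$ and $A'$ at $a$ together form a wedge of angle less than $\pi$. Let $\alpha$ be the scalar product with its bisecting unit vector. Then $\alpha(a)=0$, and $\alpha>0$ on $(A\cup A')\setminus\{a\}$. Define $\beta$ in the same way at $b$. Since $\alpha+\beta>0$ on $A\cup A'$, this set lies in an open hemisphere.

Let $x\in A$ and $x'\in A'$. The segment $[x,x']\subset\R^3$ meets the plane spanned by $a$ and $b$ at some point $w=sa+tb$. From $\alpha(w)\ge0$ and $\beta(w)\ge0$ we get $t\ge0$ and $s\ge0$. Thus $w$ belongs to the cones over both $A$ and $A'$, and $[x,x']$ lies in the union of these cones. Hence the cone over $A\cup A'$ is convex.
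\end{proof}

Order the cells along their adjacency tree, so that each cell after the first shares exactly one side with the union of the preceding ones. Place the polygons $\widetilde C$ on $\Sph$ in this order. Each new polygon is moved by an orthogonal map so that its side matches the corresponding side already placed, with the new polygon on the opposite side of that great circle. This is possible because the two sides have the same length.

By Lemmas~\ref{Lem:Angles} and~\ref{Lem:Glue}, the union at every step is a convex polygon in an open hemisphere. Let $y_i$ be the vertex of the final polygon that corresponds to $q_i$. Its sides correspond to the sides of $\Pi$ and have lengths $\gamma(q_i,q_{i+1})$. This gives \eqref{Eq:Goal}.

It remains to compare distances. On each cell $C$, let $\Phi$ be the map $x\mapsto x-v_C$ followed by the orthogonal map used to place $\widetilde C$. This is an affine isometry of $C$ into $\R^3$ sending each vertex $q_i$ to $y_i$. The maps of adjacent cells agree at the endpoints of their common diagonal, and hence along it. We obtain a continuous map $\Phi\colon\Pi\to\R^3$ that preserves the lengths of polygonal paths. Since $\Pi$ is convex, it contains $[q_i,q_j]$, and therefore
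\[
|y_i-y_j|=|\Phi(q_i)-\Phi(q_j)|\le|q_i-q_j|.
\]
This completes the proof of Theorem~\ref{Thm:C}. \qed

\end{document}
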